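\documentclass[12pt]{amsart}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\transp}{\,^t}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that if the automorphisms of a Levi nondegenerate quadric in $\C^N$ are determined by their $k$-jets, then so are the CR automorphisms of every generic submanifold of class $\mathcal C^2$ modeled on this quadric. The codimension and the signature are arbitrary, and the maps need only be H\"older continuous with exponent greater than $1/2$. We also obtain finite jet determination for finitely smooth perturbations of every weighted homogeneous model of finite type which is Levi nondegenerate somewhere.
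\end{abstract}

\title[Jet determination for submanifolds of class $\mathcal C^2$]{Jet determination for Levi nondegenerate submanifolds of class $\mathcal C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In a series of works \cite{be-bl,be-bl-me,tu3,be-me,be-me2}, the stationary discs of Lempert \cite{le} are used to extend the $2$-jet determination theorem of Chern and Moser \cite{ch-mo} to finitely smooth submanifolds of $\C^N$. The underlying question is whether a finitely smooth Levi nondegenerate submanifold $M$ is as rigid as its model quadric $Q$. For real-analytic $M$, this follows from a comparison of Taylor series \cite{ch-mo,bel1}. For $M$ of class $\mathcal C^\infty$, finite jet determination was obtained from complete differential systems by Ebenfelt \cite{eb} and by Kim and Zaitsev \cite{ki-za}, and the reduction to the quadric is treated by Tumanov \cite{tu4}. These arguments differentiate the equations of $M$ many times. Note also that in higher codimension the quadric itself may require jets of order greater than two \cite{me,gr-me}. We refer to \cite{la-mi} for a survey.

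The stationary disc method needs only four derivatives of $M$, but it imposes conditions on $Q$. Some component of the Levi form must be invertible, and the discs must be determined by their $1$-jets and sweep out an open set. Bertrand and Meylan analyzed these conditions in \cite{be-me2} by means of explicit formulas. In \cite{be-me3} they proved a theorem which unifies the earlier ones: if $M$ is a strongly Levi nondegenerate submanifold of class $\mathcal C^4$ and $Q$ has a nondefective stationary lift, then the CR automorphisms of class $\mathcal C^3$ are determined by their $2$-jets. This leaves out the quadrics which are not strongly Levi nondegenerate, and all those which require higher order jets.

In the present paper, we answer the question for all Levi nondegenerate submanifolds of class $\mathcal C^2$, which is the smoothness needed to define the Levi form. Let $k(Q)$ be the order of jet determination of $Q$. We prove that \emph{a germ of a CR map $f:(M,0)\to(M,0)$ which is H\"older continuous with exponent greater than $1/2$, and satisfies}
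$$f(x)=x+o(|x|^{k(Q)}),$$
\emph{is the identity} (Theorem \ref{main}). The order cannot be lowered when $M=Q$. We deduce $(d+1)$-jet determination in codimension $d$, and $2$-jet determination whenever it holds for the quadric, for instance if $d\le3$ (Corollary \ref{corjet}). In particular, the theorems of \cite{tu3,be-me3} hold for $\mathcal C^2$ submanifolds. Although no Taylor series is available, we show that a nontrivial automorphism tangent to the identity has a leading term, which is an infinitesimal automorphism of $Q$ (Theorem \ref{leading}). We also treat Levi degenerate points, where generalized stationary discs were constructed for special models in \cite{be-de-la,al}. We obtain finite jet determination for finitely smooth perturbations of any weighted homogeneous model of finite type which is Levi nondegenerate at some point (Theorem \ref{degenerate}).

The proof does not use stationary discs. The difference $u=f-\mathrm{id}$ is a CR solution of a linear equation $\re(au)=0$ with rough coefficients. We first prove a H\"older estimate for such solutions without differentiating the equation (Proposition \ref{grad}). Applied at all points and scales, and combined with the finite dimensionality of the automorphism algebra of $Q$, it yields a doubling inequality (Proposition \ref{doubling}). The leading term is then extracted from finite differences in the directions transverse to the complex tangent space. We borrow several classical ideas: the discs of Boggess--Polking \cite{bo-po} and Tumanov \cite{tu0}, Stein's gain of regularity in complex tangential directions \cite{st}, and blow-up arguments in the style of Simon \cite{si}.

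\section{Preliminaries}

Points of $\C^N=\C^n\times\C^d$ are written $Z=(z,w)$, vectors are written $V=(V',V'')$, and $s=\im w$. The unit disc is $\Delta$. We fix $\alpha\in(1/2,1)$ and set $\gamma=\alpha-1/2$.

\subsection{Levi nondegenerate generic submanifolds}

We consider generic submanifolds $M$ of codimension $d$ given by
\begin{equation}\label{graph}
r:=\re w-\varphi(z,\im w)=0,
\end{equation}
where $\varphi$ is an $\R^d$-valued map of class $\mathcal C^2$. We denote by $\partial r$ the $d\times N$ matrix $(\partial r_j/\partial Z_l)$, so that the complex tangent space at $x\in M$ is $\ker\partial r(x)$. A point of $M$ is identified with its parameters $(z,s)\in\C^n\times\R^d$. Convergence of functions defined on varying submanifolds is understood in these parameters. We set $\B=\{|z|<1,\ |s|<1\}$.

Near any of its points, a $\mathcal C^2$ generic submanifold is brought by a polynomial automorphism of $\C^N$ to the form \eqref{graph} with
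\begin{equation}\label{normal}
\varphi(0)=0,\qquad d\varphi(0)=0,\qquad \varphi(z,0)=A(z,z)+o(|z|^2).
\end{equation}
Here $A(z,\tilde z)=(\transp\bar{\tilde z}A_1z,\ldots,\transp\bar{\tilde z}A_dz)$, and the matrices $A_j$ are Hermitian. The model quadric is $Q=\{\rho=0\}$, where $\rho=\re w-A(z,z)$. We have
\begin{equation}\label{drho}
\partial\rho(Z)V=\tfrac12V''-A(V',z).
\end{equation}

\begin{defi}[\cite{bel1}]\label{nondeg}
The submanifold $M$ is \emph{Levi nondegenerate} at $0$ if
\begin{enumerate}[i.]
\item the matrices $A_1,\ldots,A_d$ are linearly independent, and
\item their kernels intersect in $\{0\}$.
\end{enumerate}
\end{defi}

From now on $Q$ is Levi nondegenerate. Let $\g$ be the space of germs at $0$ of holomorphic vector fields $X$ with $\re(\partial\rho\,X)=0$ on $Q$. It is finite dimensional \cite{bel1}. Since $Q$ is invariant under the dilations $D_t(z,w)=(tz,t^2w)$, the elements of $\g$ are polynomial, and
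$$\g=\bigoplus_{j\ge-2}\g_j,\qquad D_t^{-1}X\circ D_t=t^jX\quad\text{for }X\in\g_j.$$
For $p\in Q$, the affine map
\begin{equation}\label{transl}
Z\mapsto\big(z-z_p,\ 2\partial\rho(p)(Z-p)\big)
\end{equation}
preserves $\rho$ and sends $p$ to $0$. Hence a germ at $p$ of a holomorphic solution of $\re(\partial\rho\,X)=0$ on $Q$ also belongs to $\g$.

\begin{defi}
We denote by $k(Q)$ the least integer $k$ such that no nonzero $X\in\g$ is $O(|Z|^{k+1})$ at $0$.
\end{defi}

The generator of the dilations shows that $k(Q)\ge1$. By considering flows, we see that $k(Q)\le k$ whenever the holomorphic automorphisms of $(Q,0)$ are determined by their $k$-jets.

\subsection{Analytic discs and wedges}

For $M$ given by \eqref{graph}, we set
$$h(Z)=|r(Z)|,\qquad \pi(Z)=Z-(0,r(Z))\in M.$$
The following lemma is a uniform version of the constructions in \cite{bo-po,tu0}.

\begin{lemma}\label{discs}
There is an open convex cone $\Gamma\subset\R^d\setminus\{0\}$, depending only on $Q$, with the following property. For each $p\in Q$ and each neighborhood $U$ of $p$ in $\C^n\times\R^d$, there are $c,C,\varepsilon>0$ such that, if $\|\varphi-A\|_{\mathcal C^2(U)}\le\varepsilon$, then every point $Z$ of the wedge
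$$W=\{|Z-p|<c,\ r(Z)\in\Gamma\}$$
is of the form $g(\zeta_0)$. Here $g$ is an analytic disc attached to $M$ over $U$, with Lipschitz constant at most $C$, and $1-|\zeta_0|\le Ch(Z)$.
\end{lemma}

\begin{proof}
We may assume that $U$ is a ball. By Definition \ref{nondeg}.i, there are $e_1,\ldots,e_d\in\C^n$ such that the vectors $y_j=2A(e_j,e_j)$ form a basis of $\R^d$. Let $\Gamma$ be the cone generated by the vectors $\sum\lambda_jy_j$ with $\lambda\in(1,2)^d$. We may multiply all the $e_j$ by a small constant without changing $\Gamma$.

For $(z_0,s_0)$ near $p$ and $\lambda\in[1/2,3]^d$, we look for an attached disc $g=(z,w)$ with
$$z(\zeta)=z_0+(1-\zeta)\sum_{j=1}^d\sqrt{\lambda_j}\,\zeta^je_j,\qquad \im w(1)=s_0.$$
This amounts to Bishop's equation $s=s_0+\mathcal H\varphi(z,s)$ on $\partial\Delta$, where $\mathcal H$ is the harmonic conjugation normalized to vanish at $1$. For $\varphi=A$, the right-hand side does not depend on $s$, and we get a polynomial disc $g^0=(z,w^0)$ lying well inside $U$. In general, the right-hand side maps a ball of radius $O(\varepsilon)$ about $\im w^0$ in $\mathcal C^{1,1/2}$ into itself. It is a contraction for the $\mathcal C^{1/2}$ norm, for which this ball is complete. We obtain discs $g$, depending continuously on the parameters, with $\|g-g^0\|_{\mathcal C^1(\overline\Delta)}=O(\varepsilon)$.

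The Poisson formula gives $\rho(g^0(1-\tau))=\tau\sum\lambda_jy_j+o(\tau)$. Since $r(g(1))=0$, it follows that
$$\tau^{-1}r(g(1-\tau))=\sum\lambda_jy_j+O(\varepsilon)+o(1),\qquad \pi(g(1-\tau))=(z_0,s_0)+O(\tau),$$
uniformly as $\tau\to0$. Given $Z\in W$, write $r(Z)=\tau\sum\lambda_j^*y_j$ with $\lambda^*\in(1,2)^d$. Then $\tau$ is comparable to $h(Z)$. If $c$ and $\varepsilon$ are small, Brouwer's theorem provides $(z_0,s_0,\lambda)$ with $g(1-\tau)=Z$.
\end{proof}

Let $\mathcal A(U)$ be the space of maps from the part of $M$ over $U$ to $\C^N$ which are uniform limits of holomorphic polynomials. By the Baouendi--Treves theorem \cite{ba-tr} (see \cite{me-po} for finite smoothness), a continuous CR map is locally of this kind. In the situation of Lemma \ref{discs}, the approximating polynomials converge uniformly on the discs. Thus each $V\in\mathcal A(U)$ extends holomorphically to $W$, continuously up to $M$, and with the same bound.

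Let $\mu_Z$ be the image under $g$ of the harmonic measure of $\zeta_0$. It is a probability measure on $M$, and
\begin{equation}\label{jensen}
\mu_Z\{x:|x-Z|>Rh(Z)\}\le\frac CR\quad(R>0),\qquad \psi(V(Z))\le\int\psi(V)\,d\mu_Z
\end{equation}
for every plurisubharmonic function $\psi$ on $\C^N$. In particular, $\int|x-Z|^\beta d\mu_Z\le C_\beta h(Z)^\beta$ for $0<\beta<1$.

We fix a small vector $\nu\in\Gamma$ and also write $\nu$ for $(0,\nu)\in\C^N$. A \emph{smaller wedge} is obtained by decreasing $c$ and replacing $\Gamma$ by an open convex cone which contains $\nu$ and whose closure lies in $\Gamma\cup\{0\}$. In the next lemma the constants are uniform in $M$.

\begin{lemma}\label{wedge}
In the situation of Lemma \ref{discs}, let $V\in\mathcal A(U)$ satisfy $|V|\le1$, and let $0<\beta<1$.
\begin{enumerate}[i.]
\item If $\|V\|_{\mathcal C^\beta}\le1$, then $|\nabla V|\le Ch^{\beta-1}$ on smaller wedges. Conversely, such a gradient bound on a wedge gives a bound for the $\mathcal C^\beta$ norm of $V$ on the closure of a smaller one.
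\item If $|\partial_\nu V|\le h^{\alpha-1}$ on a smaller wedge, then for $x,x'\in M$ near $p$,
$$|V(x')-V(x)|\le C\big(|x'-x|+|\partial r(x)(x'-x)|^\alpha\big).$$
\item If $p=0\in M$ and $V(x)=o(|x|^k)$ on $M$, then the derivatives of $V$ of order at most $k$ at $\tau\nu$ tend to $0$ as $\tau\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i., \eqref{jensen} gives $|V(Z)-V(\pi(Z))|\le Ch(Z)^\beta$, and we apply the Cauchy estimates on balls of radius comparable to $h$. For the converse, we integrate along the broken line through $Z$, $Z+\tau\nu$, $\tilde Z+\tau\nu$, $\tilde Z$, where $\tau$ is a large fixed multiple of $|Z-\tilde Z|$.

For ii., the Cauchy estimates give $|\partial_\nu\nabla V|\le Ch^{\alpha-2}$. Integrating along $\nu$, we get $|\nabla V|\le Ch^{\alpha-1}$. Write $x'-x=\xi+\eta$ with $\partial r(x)\xi=0$ and $|\eta|\le C|\partial r(x)(x'-x)|$. Let $\tau$ be a large fixed multiple of $|\xi|^2+|\eta|$. Then
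$$V(x')-V(x)=F(\tau)+O(\tau^\alpha),\qquad F(\sigma):=V(x+\xi+\sigma\nu)-V(x+\sigma\nu).$$
The complex disc centered at $x+\sigma\nu$, with direction $\xi$ and radius a small multiple of $\sqrt\sigma$, lies in the wedge, and $h$ is comparable to $\sigma$ on it. The Cauchy estimate on this disc gives $|F'(\sigma)|\le C|\xi|\sigma^{\alpha-3/2}$ for $\tau\le\sigma\le\sigma_0$, where $\sigma_0$ is a small constant. Since $\alpha>1/2$ and $F(\sigma_0)=O(|\xi|)$, we obtain $F(\tau)=O(|\xi|)$. Finally, $\tau^\alpha\le C(|\xi|+|\eta|^\alpha)$.

For iii., write $|V(x)|\le\theta(|x|)|x|^k$, where $\theta$ is bounded and tends to $0$ at $0$. By \eqref{jensen},
$$\log\frac{|V(Z)|}{|Z|^k}\le k\int\log\frac{|x|}{|Z|}\,d\mu_Z+\int\log\theta(|x|)\,d\mu_Z.$$
The first integral is bounded above because $h(Z)\le C|Z|$, and the second tends to $-\infty$ as $Z\to0$. Hence $V=o(|Z|^k)$ in $W$, and the Cauchy estimates conclude the proof.
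\end{proof}

\section{The linearized equation}

If $f=\mathrm{id}+u$ maps $M$ into $M$, then $r(x+u(x))-r(x)=0$ on $M$, that is,
\begin{equation}\label{lin}
\re(au)=0,\qquad\text{where}\quad a(x)=\int_0^1\partial r\big(x+\theta u(x)\big)\,d\theta.
\end{equation}
We study $\re(au)=0$ as a linear equation in $u$, for a general $d\times N$ matrix function $a$ on $M$.

\subsection{Perturbations of the model equation}

For a function $b$ on $M$, we denote by $[b]_U$ the least constant $L$ such that, for all $x,x'\in M$ over $U$,
$$|b(x)|\le L,\qquad |b(x')-b(x)|\le L\big(|x'-x|+|\partial r(x)(x'-x)|^\alpha\big).$$
On bounded sets, $[b]_U$ controls the $\mathcal C^\alpha$ norm of $b$.

\begin{defi}
A pair $(M,a)$ is \emph{$\varepsilon$-close to $Q$ over $U$} if $\|\varphi-A\|_{\mathcal C^2(U)}\le\varepsilon$ and $[a-\partial\rho]_U\le\varepsilon$. A sequence of pairs \emph{tends to $Q$ over an open set $\Omega$} if, for all $U\Subset\Omega$ and $\varepsilon>0$, it is eventually $\varepsilon$-close to $Q$ over $U$. We omit $\Omega$ when it is the whole space.
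\end{defi}

We now rescale a pair close to $Q$ at a point $x\in M$ and a scale $t>0$. Define an affine map $\Lambda=\Lambda_{x,t}$ and a linear map $P_x$ by
$$\Lambda^{-1}(Z)=D_t^{-1}\big(z-z_x,\ 2\partial r(x)(Z-x)\big),\qquad P_xV=\big(V',\ 2a(x)V\big),$$
and set
$$M_{x,t}=\Lambda^{-1}(M),\qquad a_{x,t}=t^{-2}(a\circ\Lambda)P_x^{-1}D_t,\qquad u_{x,t}=D_t^{-1}P_x\,u\circ\Lambda.$$
Then $a_{x,t}u_{x,t}=t^{-2}(au)\circ\Lambda$, so the equation is preserved. Note that the points are normalized with $\partial r(x)$, but the values with $a(x)$. We write $J_t=t^{-1}D_t$.

\begin{lemma}\label{rescale}
Assume that $(M_j,a_j)$ tends to $Q$ over $\B$, that $x_j\in M_j$ tends to $0$, and that $t_j\to0$. Then the pairs rescaled at $(x_j,t_j)$ tend to $Q$.
\end{lemma}

\begin{proof}
We drop the index $j$. The defining function $\tilde r=t^{-2}r\circ\Lambda$ has the same $1$-jet as $\rho$ at $0$, and the Hessian of $\tilde r-\rho$ tends to $0$ locally uniformly. By the implicit function theorem, $M_{x,t}$ is a graph which tends to $Q$ in $\mathcal C^2$ on bounded sets. With $b=a-\partial\rho$, formula \eqref{drho} gives
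$$a_{x,t}=\partial\rho+t^{-1}\big(b\circ\Lambda-b(x)\big)P_x^{-1}J_t.$$
The last term vanishes at $0$. For $Y,Y'\in M_{x,t}$, we have $|\Lambda Y'-\Lambda Y|\le Ct|Y'-Y|$ and
$$\partial r(\Lambda Y)(\Lambda Y'-\Lambda Y)=t^2\,\partial\tilde r(Y)(Y'-Y).$$
Since $2\alpha>1$, the conclusion follows.
\end{proof}

\subsection{A H\"older estimate and compactness}

\begin{prop}\label{grad}
Let $p\in Q$ and let $U$ be a bounded neighborhood of $p$. There are $\varepsilon,C>0$ with the following property. If $(M,a)$ is $\varepsilon$-close to $Q$ over $U$, and if $V\in\mathcal A(U)$ satisfies $|V|\le1$ and $|\re(aV)|\le\eta$, then
\begin{equation}\label{eqgrad}
|\nabla V|\le C\big(h^{\gamma-1}+\eta h^{-3/2}\big)
\end{equation}
on a fixed smaller wedge at $p$.
\end{prop}

\begin{proof}
We may assume that $\eta>0$. On the wedge $W$ of Lemma \ref{discs}, set
$$\ell(Z)=\min\big\{\dist(r(Z),\partial\Gamma),\ (c-|Z-p|)^2\big\}\le h(Z).$$
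Let $v$ be one of the derivatives $\partial V/\partial Z_l$. Fix $Z\in W$, and write $x=\pi(Z)$, $h=h(Z)$ and $\ell=\ell(Z)$. For a small constant $c_1$, the ball of radius $c_1\ell$ about $Z$ lies in $W$. In particular $|v(Z)|\le C/\ell$.

We first estimate the normal component of $v$. The map $H=\re(a(x)V)$, in which the coefficient is frozen at $x$, is pluriharmonic. It satisfies $|H(x')|\le\eta+C|x'-x|^\alpha$ for $x'\in M$. By \eqref{jensen}, we have $|H|\le\eta+Ch^\alpha$ on the above ball. The gradient estimate for harmonic functions gives
\begin{equation}\label{normalcomp}
|a(x)v(Z)|\le C(\eta+h^\alpha)/\ell.
\end{equation}

We then recover the other components from the Levi form. Let $\xi\in\ker\partial r(x)$, where $\xi'$ is an arbitrary unit vector of $\C^n$. Put $\tau=c_1\sqrt\ell$, $Z_\zeta=Z+\tau\zeta\xi$ and $x_\zeta=\pi(Z_\zeta)$ for $|\zeta|\le1$. Since $dr(Z)=dr(x)$, we have $r(Z_\zeta)=r(Z)+O(\tau^2)$. If $c_1$ is small, then $Z_\zeta\in W$, $\ell(Z_\zeta)\ge\ell/2$ and $h(Z_\zeta)\le2h$. Moreover, $x_\zeta-x=\tau\zeta\xi+O(\tau^2)$. Using \eqref{drho}, the bound on $[a-\partial\rho]_U$ and $2\alpha>1$, we get
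$$a(x_\zeta)v(Z_\zeta)=a(x)v(Z_\zeta)-\tau\bar\zeta A\big(v'(Z_\zeta),\xi'\big)+O\big(\varepsilon\tau|v(Z_\zeta)|\big).$$
Multiply by $\zeta$ and take the mean over $\partial\Delta$. The first term on the right disappears, and the second gives $-\tau A(v'(Z),\xi')$. The left-hand side is estimated by \eqref{normalcomp} at $Z_\zeta$. By Definition \ref{nondeg}.ii, the quantities $A(v'(Z),\xi')$ control $v'(Z)$. Also, $|v''(Z)|\le C(|a(x)v(Z)|+|v'(Z)|)$. Therefore
$$|v(Z)|\le C\omega(Z)+C\varepsilon\max_{|\zeta|=1}|v(Z_\zeta)|,\qquad \omega:=(\eta+h^\alpha)\,\ell^{-3/2}.$$
We have $\omega(Z_\zeta)\le6\,\omega(Z)$, and $\sup_W|v|/\omega$ is finite because $\eta>0$. For small $\varepsilon$, the last term is absorbed and $|v|\le C\omega$ on $W$. On a smaller wedge $\ell$ is comparable to $h$, which gives \eqref{eqgrad}.
\end{proof}

When $\eta=0$, Lemma \ref{wedge}.i turns \eqref{eqgrad} into a $\mathcal C^\gamma$ bound on a closed wedge. We will also need approximate solutions, which is the reason for the second case below.

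\begin{prop}\label{compact}
Assume that $(M_j,a_j)$ tends to $Q$ over a connected open set $\Omega$. Let $V_j$ be maps which, for each $U\Subset\Omega$, eventually belong to $\mathcal A(U)$ and are uniformly bounded over $U$. Assume that one of the following holds over each such $U$, for $j$ large:
\begin{enumerate}[i.]
\item $\re(a_jV_j)=0$;
\item $|\re(a_jV_j)|\le\eta_j$ and $\|V_j\|_{\mathcal C^\gamma}\le\eta_j^{-\gamma/2}$, where $\eta_j\to0$.
\end{enumerate}
Then a subsequence converges locally uniformly on $\Omega$ to some $X\in\g$. The holomorphic extensions converge to $X$ locally uniformly in the wedges.
\end{prop}

\begin{proof}
Fix $p\in\Omega$. We claim that $|\nabla V_j|\le Ch^{\gamma/2-1}$ on a wedge at $p$. This follows from \eqref{eqgrad} in the first case, and in the second case at the points where $h\ge\eta_j$. At the points where $h<\eta_j$, Lemma \ref{wedge}.i gives $|\nabla V_j|\le C\eta_j^{-\gamma/2}h^{\gamma-1}\le Ch^{\gamma/2-1}$.

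The $V_j$ are thus bounded in $\mathcal C^{\gamma/2}$ on closed wedges. A subsequence converges to a map $X$ which is holomorphic on a wedge with edge $Q$, is continuous up to $Q$, and satisfies $\re(\partial\rho\,X)=0$ on $Q$. We show that $X$ extends holomorphically near $p$.

For fixed $z$, the map $S=\frac12X''-A(X',z)$ is holomorphic in $w$ on a wedge, and is purely imaginary on the affine edge $\re w=A(z,z)$. By the edge of the wedge theorem, $S$ extends to a continuous map on a product neighborhood of $p$ which is holomorphic in $w$. On the wedge we have $\partial S_j/\partial\bar z=-A_jX'$. By Definition \ref{nondeg}.ii, $X'$ is a linear combination, with constant coefficients, of the $\bar z$-derivatives of $S$. This formula, together with $X''=2S+2A(X',z)$, extends $X$ near $p$ as a distribution which is holomorphic in $w$. Its $\bar z$-derivatives are holomorphic in $w$ and vanish on the wedge, so they vanish near $p$. Hence $X$ is holomorphic near $p$, and belongs to $\g$.

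We conclude by a diagonal argument. The elements of $\g$ obtained at different points agree, because $Q$ is generic and $\Omega$ is connected.
\end{proof}

\section{A doubling inequality}

Let $(M,a)$ be close to $Q$ over $\B$, and let $u\in\mathcal A(\B)$ solve $\re(au)=0$. For $x\in M$ near $0$ and small $t$, we set
$$B(x,t)=\{y\in M:\ |z_y-z_x|<t,\ |\im\big(2\partial r(x)(y-x)\big)|<t^2\}.$$
This is the image under $\Lambda_{x,t}$ of the part of $M_{x,t}$ over $\B$, and its diameter is $O(t)$. We measure $u$ by
$$e(y,t)=t|u(y)|+|a(y)u(y)|,\qquad E(x,t)=\sup_{y\in B(x,t)}e(y,t).$$
If $V=u_{x,t}(Y)$, then $t^{-2}e(\Lambda Y,t)$ is comparable to $|V'|+t|V''|+|a_{x,t}(Y)V|$. Hence, for $Y$ in a bounded set over which the rescaled pair is close to $Q$,
\begin{equation}\label{compare}
C^{-1}|u_{x,t}(Y)|\le t^{-2}e(\Lambda Y,t)\le C|u_{x,t}(Y)|,
\end{equation}
where $C$ depends only on $Q$ and on that set.

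\begin{prop}\label{doubling}
There are $\varepsilon,c,C>0$, depending only on $Q$ and $\alpha$, with the following property. If $(M,a)$ is $\varepsilon$-close to $Q$ over $\B$ and $u\in\mathcal A(\B)$ solves $\re(au)=0$, then
$$E(x,2t)\le CE(x,t)\qquad\text{for }|x|\le c,\ 0<t\le c.$$
\end{prop}

\begin{proof}
We first show that there is $C_0\ge1$, depending only on $Q$, such that for each $\theta>0$ the following holds. If $\varepsilon$, $|x|$ and $t$ are small enough and $y\in B(x,2t)$, then
\begin{equation}\label{three}
E(y,t/2)\le C_0E(x,t)+\theta\sup_{B(x,2t)\cup B(y,t)}e(\cdot,t).
\end{equation}
Consider a sequence of such data with $\varepsilon$, $x$ and $t$ tending to $0$. We may assume that the supremum in \eqref{three} is not zero, and we multiply $u$ by a real constant so that it equals $t^2$. We rescale at $(x,t)$ and use Lemma \ref{rescale}.

Along a subsequence, $\Lambda_{x,t}^{-1}(y)$ tends to a point $p\in Q$ over the closure of $D_2\B$, and $\Lambda_{y,t}^{-1}\circ\Lambda_{x,t}$ tends to the map \eqref{transl}. The rescaled sets $B(x,2t)\cup B(y,t)$ therefore converge to a connected open set $\Omega$, contained in a bounded set depending only on $Q$. The rescaled sets $B(y,t/2)$ stay in a compact subset of $\Omega$. By \eqref{compare} and Proposition \ref{compact}, we may assume that $u_{x,t}$ converges locally uniformly on $\Omega$ to some $X\in\g$. Since $\g$ is finite dimensional,
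$$\limsup t^{-2}E(y,t/2)\le C\sup_\Omega|X|\le C'\sup_\B|X|\le C_0\liminf t^{-2}E(x,t),$$
with constants depending only on $Q$. So \eqref{three} cannot fail along the whole sequence, which proves the claim.

We now remove the last term of \eqref{three} by applying this inequality at all smaller scales. Take $\theta=1/(32C_0)$. Given $x$ and $t$, define
$$t_i=2^{-i}t,\qquad S_0=\{x\},\qquad S_{i+1}=\bigcup_{y\in S_i}B(y,2t_i),\qquad E_i=\sup_{y\in S_i}E(y,t_i).$$
The sets $S_i$ increase and stay within distance $O(t)$ of $x$. So if $c$ is small, \eqref{three} applies at all their points. If $x'\in S_i$ and $y\in B(x',2t_i)$, then $B(x',2t_i)\cup B(y,t_i)\subset S_{i+2}$. Since $e(\cdot,t_i)\le4e(\cdot,t_{i+2})$, we obtain
$$E_{i+1}\le C_0E_i+4\theta E_{i+2}.$$
The sequence $E_i$ is bounded, so $L=\sup_i(2C_0)^{-i}E_i$ is finite. The last inequality gives
$$(2C_0)^{-i-1}E_{i+1}\le\tfrac12L+8\theta C_0L=\tfrac34L\qquad(i\ge0).$$
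Hence $L=E_0$, and $E(x,2t)\le4E_1\le8C_0E(x,t)$.
\end{proof}

\section{Jet determination of CR automorphisms}

In this section, $M$ is a $\mathcal C^2$ submanifold given by \eqref{graph} and \eqref{normal}, Levi nondegenerate at $0$. We write
$$M_t=D_t^{-1}(M),\qquad a_t=t^{-2}(a\circ D_t)D_t,\qquad u_t=D_t^{-1}u\circ D_t.$$
When $a(0)=\partial r(0)$, this is the rescaling at $(0,t)$, and
\begin{equation}\label{at}
a_t=\partial r(0)+t^{-1}\big(a\circ D_t-\partial r(0)\big)J_t.
\end{equation}
The submanifolds $M_t$ tend to $Q$ in $\mathcal C^2$ on bounded sets. After a preliminary dilation, Lemmas \ref{discs} and \ref{wedge} thus apply to $M$ itself at $0$.

\subsection{The leading term of a solution}

\begin{theo}\label{leading}
Let $a$ be of class $\mathcal C^\alpha$ on $M$, with $a(0)=\partial r(0)$, and assume that $(M_t,a_t)$ tends to $Q$ as $t\to0$. Let $u:M\to\C^N$ be a nonzero germ at $0$ of a continuous CR map such that $\re(au)=0$. Then there are an integer $\kappa$ and a nonzero $X\in\g_\kappa$ such that
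$$t^{-\kappa}u_t\longrightarrow X\qquad(t\to0)$$
locally uniformly. If moreover $u(x)=o(|x|^k)$ on $M$, then $X=O(|Z|^{k+1})$.
\end{theo}

The convergence of $M_t$ to $Q$ may be arbitrarily slow, so compactness alone determines the size of $u_t$ only up to a slowly varying factor. To exclude such a factor, we use that $(M_t,a_t)$ is invariant under translations in $s$ up to an error which is a power of $t$.

\begin{proof}
Set $\sigma(t)=\sup_\B|u_t|>0$. For each bounded $U$, we have $u_t\in\mathcal A(U)$ when $t$ is small.

\smallskip
\emph{Step 1. The weight $\kappa$.} We apply Proposition \ref{doubling} to $(M_{t_1},a_{t_1})$ for a small fixed $t_1$. Together with \eqref{compare}, it gives $\sigma(2t)\le C\sigma(t)$ for small $t$. Hence $u_t/\sigma(t)$ is bounded on bounded sets. By Proposition \ref{compact}, every sequence $t\to0$ has a subsequence along which $u_t/\sigma(t)$ converges locally uniformly to some $X\in\g$ with $\sup_\B|X|=1$.

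We may therefore choose $X_i\in\g$ with $\sup_\B|u_{2^{-i}}-X_i|=o(\sigma(2^{-i}))$. Then $X_{i+1}=SX_i+o(|X_i|)$, where $S$ acts on $\g_j$ as multiplication by $2^{-j}$. We argue as in the Poincar\'e--Perron theorem on difference equations. Choose a Euclidean norm on $\g$ for which the $\g_j$ are orthogonal. For fixed $j$, let $p_i$ and $q_i$ be the norms of the parts of $X_i$ of weight $\le j$ and $>j$. Then
$$p_{i+1}\ge2^{-j}p_i-o(p_i+q_i),\qquad q_{i+1}\le2^{-j-1}q_i+o(p_i+q_i).$$
As long as $q_i/p_i$ is below a given bound, we have $q_{i+1}/p_{i+1}\le\frac23\,q_i/p_i+o(1)$. So $q_i/p_i$ tends either to $0$ or to $\infty$. Let $\kappa$ be the least $j$ for which it tends to $0$. Then $X_i/|X_i|$ approaches $\g_\kappa$, and $|X_{i+1}|/|X_i|\to2^{-\kappa}$. Consequently all the limits of $u_t/\sigma(t)$ lie in $\g_\kappa$, and
\begin{equation}\label{size}
\sigma(t)=t^{\kappa+o(1)}.
\end{equation}

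\smallskip
\emph{Step 2. Transversal differences.} For $v\in\R^d$, let $T_v$ be the translation operator $T_vF(z,s)=F(z,s+v)$. Put $q=\kappa+3\ge1$ and $\delta=\gamma^2/20$. We claim that
\begin{equation}\label{gain}
G(t):=\sup_{|v|\le1}\ \sup_\B|(T_v-I)^qu_t|=O(t^{\kappa+\delta}).
\end{equation}
These differences are not CR maps, and we replace them by
$$V_{t,v}(Z)=\sum_{l=0}^q(-1)^{q-l}\binom ql\,u_t\big(Z+(0,ilv)+\sqrt t\,\nu\big),\qquad Z\in M_t.$$
The following estimates hold on bounded sets, uniformly for $|v|\le1$. The $s$-derivative of the graphing function of $M_t$ is $\varphi_s(tz,t^2s)=O(t)$. So at the points where $u_t$ is evaluated, the defining function of $M_t$ equals $\sqrt t\,\nu+O(t)$. These points lie in the wedges, and thus $V_{t,v}$ is a uniform limit of polynomials. By Proposition \ref{grad} and Lemma \ref{wedge}.i, the $\mathcal C^\gamma$ norm of $u_t$ on the closed wedges is $O(\sigma(t))$. Hence
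\begin{equation}\label{V1}
V_{t,v}=(T_v-I)^qu_t+O\big(t^{\gamma/2}\sigma(t)\big),\qquad \|V_{t,v}\|_{\mathcal C^\gamma}=O(\sigma(t)).
\end{equation}
Since $a\in\mathcal C^\alpha$, \eqref{at} gives $T_{lv}a_t-a_t=O(t^{2\alpha-1})$. As $\re\big(T_{lv}a_t\cdot T_{lv}u_t\big)=0$, we also have
\begin{equation}\label{V2}
\re(a_tV_{t,v})=O\big(t^{\gamma/2}\sigma(t)\big).
\end{equation}

Suppose that \eqref{gain} fails. Fix a small $t_0$, and let $t_j$ maximize $t^{-\kappa-\delta}G(t)$ on $[1/j,t_0]$. Then $t_j\to0$, and $G(t_j)\ge t_j^{\kappa+\delta}$ for large $j$. For each $R\ge1$ and large $j$, the choice of $t_j$ gives
\begin{equation}\label{growth}
|(T_v-I)^qu_{t_j}|\le R^2G(Rt_j)\le R^{\kappa+2+\delta}G(t_j)\qquad\text{for }|z|\le R,\ \ |s|,|v|\le R^2.
\end{equation}
Let $v_j$ realize the supremum in $G(t_j)$, and assume that $v_j\to v$. By \eqref{size}, $\sigma(t_j)/G(t_j)\le t_j^{-2\delta}$ for large $j$. In view of \eqref{V1}, \eqref{V2} and \eqref{growth}, the maps $V_{t_j,v_j}/G(t_j)$ satisfy case ii.\ of Proposition \ref{compact} with $\eta_j=t_j^{\gamma/4}$. Along a subsequence, $(T_{v_j}-I)^qu_{t_j}/G(t_j)$ thus converges locally uniformly to a polynomial map $Y$ with $\sup_\B|Y|=1$.

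For each integer $L\ge1$, it follows that $(T_{Lv_j}-I)^qu_{t_j}/G(t_j)$ converges to
$$Y_L=(I+T_v+\dots+T_v^{L-1})^q\,Y.$$
The part of highest degree of $Y_L$ is $L^q$ times that of $Y$. Hence $\sup_\B|Y_L|\ge cL^q$, with $c>0$ independent of $L$. On the other hand, \eqref{growth} with $R=\sqrt L$ gives $\sup_\B|Y_L|\le L^{(\kappa+2+\delta)/2}$. This is a contradiction for large $L$, and \eqref{gain} is proved.

\smallskip
\emph{Step 3. Convergence of the coefficients.} We may assume that a fixed ball about the point $\nu$ lies in the wedge of $M_t$ at $0$ associated with $U=\B$, for all small $t$. By \eqref{size}, \eqref{gain} and \eqref{V1}, we have $V_{t,v}=O(t^{\kappa+\delta})$ over $\B$, and hence on this ball. Take $v=\lambda\nu$ with $\lambda>0$ small. Taylor's formula gives, on a smaller ball,
$$\lambda^q\,\partial_\nu^qu_t=O(t^{\kappa+\delta})+O\big(\lambda^{q+1}\sigma(t)\big).$$
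Choosing $\lambda=t^{\delta/(q+1)}$, we find $\delta'\in(0,1)$ such that $\partial_\nu^qu_t=O(t^{\kappa+2\delta'})$ near $\nu$. By the Cauchy estimates, the same bound holds for each derivative of $\partial_\nu^qu_t$ at $\nu$.

Consider the finitely many pairs $(\mu,l)$ for which the monomial field $Z^\mu\partial/\partial Z_l$ has weight $\kappa$. Let $F(\tau)$ be the vector whose entries are the corresponding derivatives $\partial^\mu u_l(\tau\nu)$. The same derivatives of $u_t$ at $\tau\nu$ form the vector $t^\kappa F(t^2\tau)$. The above bound therefore reads $F^{(q)}(\tau)=O(\tau^{\delta'-q})$. Integrating $q$ times, we see that $F$ has a limit $F(0)$ and that
$$F(\tau)=F(0)+O(\tau^{\delta'}).$$
If $u_t/\sigma(t)$ converges to $Y\in\g_\kappa$ along a sequence, then it also converges near $\nu$. So $t^\kappa F(t^2)/\sigma(t)$ tends to the constant vector $(\partial^\mu Y_l)$, which determines $Y$. Since $\sup_\B|Y|=1$, it follows that $|F(t^2)|$ is comparable to $t^{-\kappa}\sigma(t)=t^{o(1)}$. This forces $F(0)\ne0$.

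Hence $\sigma(t)$ is comparable to $t^\kappa$, and $t^{-\kappa}u_t$ has a single limit $X\in\g_\kappa$, given by $(\partial^\mu X_l)=F(0)$. Finally, if $u=o(|x|^k)$, then the entries of $F(0)$ with $|\mu|\le k$ vanish by Lemma \ref{wedge}.iii.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{theo}\label{main}
Let $M\subset\C^N$ be a generic submanifold of class $\mathcal C^2$, Levi nondegenerate at $0$, with model quadric $Q$. Let $f:(M,0)\to(M,0)$ be a germ of a CR map which is H\"older continuous with exponent greater than $1/2$. If $f(x)=x+o(|x|^{k(Q)})$, then $f$ is the identity.
\end{theo}

\begin{proof}
We may assume that \eqref{normal} holds and that $f\in\mathcal C^\alpha$. Let $u=f-\mathrm{id}$, and let $a$ be given by \eqref{lin}. Then $a\in\mathcal C^\alpha$ and $a(0)=\partial r(0)$. We check that $(M_t,a_t)$ tends to $Q$.

Set $V_t=t^{-1}u\circ D_t$. Since $u=o(|x|)$, these maps tend to $0$ on bounded sets. By Lemma \ref{wedge}.i, $|\nabla u|\le Ch^{\alpha-1}$ on a wedge with edge $M$. Hence $|\partial_\nu V_t|\le Ct^{2\alpha-1}h^{\alpha-1}$ on the corresponding wedge with edge $M_t$. Lemma \ref{wedge}.ii then shows that $[V_t]_U\to0$ for each bounded $U$. By \eqref{at},
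$$a_t(x)=\partial r(0)+\int_0^1\Phi_t\big(J_tx+\theta V_t(x)\big)J_t\,d\theta,\qquad \Phi_t(y):=\frac{\partial r(ty)-\partial r(0)}t.$$
As $t\to0$, the maps $\Phi_t$ converge in $\mathcal C^1$ on bounded sets to the differential $\Phi_0$ of $\partial r$ at $0$, and $J_t$ tends to $J_0:(z,w)\mapsto(z,0)$. By \eqref{normal}, $\partial r(0)+\Phi_0(J_0x)J_0=\partial\rho(x)$. Therefore $[a_t-\partial\rho]_U\to0$.

If $u$ were not the zero germ, Theorem \ref{leading} would provide a nonzero $X\in\g$ with $X=O(|Z|^{k(Q)+1})$. This contradicts the definition of $k(Q)$.
\end{proof}

\begin{cor}\label{corjet}
Let $M$ be as in Theorem \ref{main}, of codimension $d$, and let $k\ge k(Q)$. Two germs at $0$ of $\mathcal C^1$ CR diffeomorphisms $f,g:M\to M'$ with $f-g=o(|x|^k)$ coincide. One can always take $k=d+1$. One can take $k=2$ in each of the following cases:
\begin{enumerate}[i.]
\item $d\le3$;
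\item $M$ is strongly pseudoconvex at $0$;
\item $Q$ is strongly Levi nondegenerate and has a nondefective stationary lift in the sense of \cite{be-me3}.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{main} applied to $g^{-1}\circ f$. The others follow from known results for the quadric itself. Its automorphisms are determined by their $(d+1)$-jets by \cite{BER}. We have $k(Q)\le2$ by \cite{ch-mo}, \cite{bl-me} and \cite{bel2} for $d=1$, $2$ and $3$ respectively, by \cite{tu3} in case ii., and by \cite{be-me3} in case iii.
\end{proof}

\begin{remark}
By definition, some nonzero $X\in\g$ is $O(|Z|^{k(Q)})$. Its flow shows that the order in Theorem \ref{main} cannot be lowered for $M=Q$. Thus $2$-jet determination holds for all $\mathcal C^2$ submanifolds modeled on $Q$ if and only if it holds for $Q$. For example, case i.\ applies to the quadric
$$\re w_1=\re(z_1\bar z_2),\qquad \re w_2=\re(z_1\bar z_3)$$
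in $\C^5$, although no real combination of its two Levi matrices is invertible. We do not know whether the H\"older exponent in Theorem \ref{main} can be lowered.
\end{remark}

We also obtain a bound for the infinitesimal automorphisms of $M$.

\begin{cor}
Let $M$ be as in Theorem \ref{main}. The real vector space of germs at $0$ of continuous CR maps $u:M\to\C^N$ with $u(x)\in T_xM$ for all $x$ has dimension at most $\dim\g$.
\end{cor}

\begin{proof}
These maps are the CR solutions of $\re(\partial r\,u)=0$. The proof of Theorem \ref{main}, with $V_t=0$, shows that Theorem \ref{leading} applies to $a=\partial r$. Let $\mathcal F_\kappa$ be the space of solutions with $\sup_\B|u_t|=O(t^\kappa)$. Then $\mathcal F_{-2}$ contains all solutions, and $\mathcal F_\kappa=0$ for large $\kappa$. The linear map $u\mapsto\lim t^{-\kappa}u_t$ sends $\mathcal F_\kappa$ to $\g_\kappa$, and its kernel is $\mathcal F_{\kappa+1}$.
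\end{proof}

\section{Levi degenerate submanifolds}

We now assign arbitrary positive integer weights to the coordinates of $\C^N$. In this section, $D_t$ denotes the corresponding dilations, and $m\ge3$ is an integer bounding all the weights. A \emph{model} is a submanifold $S=\{\re w=P(z,\im w)\}$, where $dP(0)=0$ and each $P_j$ is a real polynomial, weighted homogeneous of the same weight as $w_j$.

A submanifold $M$ given by \eqref{graph} is a \emph{$\mathcal C^m$ perturbation} of $S$ if $\varphi$ is of class $\mathcal C^m$ and, for each $j$, the Taylor polynomial of order $m$ of $\varphi_j-P_j$ only contains monomials of weight greater than that of $w_j$. By Taylor's formula, $M_t=D_t^{-1}(M)$ then tends to $S$ in $\mathcal C^m$ on bounded sets.

\begin{theo}\label{degenerate}
Let $S$ be a model of finite type at $0$, in the sense of Kohn and Bloom--Graham, which is Levi nondegenerate at some point. There is an integer $K$, depending only on the weighted model $S$ and on $m$ and $\alpha$, with the following property. If $M$ is a $\mathcal C^m$ perturbation of $S$, and $f:(M,0)\to(M,0)$ is a germ of a CR map of class $\mathcal C^\alpha$ with $f(x)=x+O(|x|^K)$, then $f$ is the identity.
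\end{theo}

\begin{proof}
Let $S$ be Levi nondegenerate at $p$. It is then Levi nondegenerate along the arc $I=\{D_\tau p:1/2\le\tau\le1\}$. Put $u=f-\mathrm{id}$ and $u_t=D_t^{-1}u\circ D_t$, so that $f_t=\mathrm{id}+u_t$ maps $M_t$ into itself. On bounded sets, $u_t$ is a uniform limit of polynomials, $|u_t|=O(t^{K-m})$, and $\|u_t\|_{\mathcal C^\alpha}=O(t^{-m})$. Fix $\alpha'\in(1/2,\alpha)$. If $K$ is large, then $u_t\to0$ in $\mathcal C^{\alpha'}$ by interpolation. We use the previous sections with $\alpha'$ in place of $\alpha$.

Let $y\in I$. After a polynomial automorphism of $\C^N$, which includes a dilation and does not depend on $t$, we may assume that $y=0$ and that $S$ is as close as we wish to its model quadric at $y$, in $\mathcal C^2$ over a neighborhood of $\overline\B$. In the new coordinates, $f_t-\mathrm{id}$ is pointwise comparable to $u_t$ and still tends to $0$ in $\mathcal C^{\alpha'}$. By Lemma \ref{wedge}, $[f_t-\mathrm{id}]_\B\to0$. The matrix $a$ associated with $f_t$ by \eqref{lin} satisfies
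$$[a-\partial\rho]_\B\le C\|r-\rho\|_{\mathcal C^2}+C[f_t-\mathrm{id}]_\B,$$
where $r$ now defines $M_t$. So Proposition \ref{doubling} applies for all small $t$, with constants independent of $t$, $M$ and $f$.

We iterate this proposition and return to the original coordinates. We obtain a neighborhood $U_y$ of $y$ such that, for each nonempty open set $O\subset U_y$, there is a constant $C_O$ with
$$\sup_{U_y}|u_t|\le C_O\sup_O|u_t|\qquad\text{for all small }t.$$
Using a finite chain of these neighborhoods along $I$, we find $C$, independent of $K$, $M$ and $f$, such that for all small $t$,
$$\sup_{U_p}|u_t|\le C\sup_{D_{1/2}U_p}|u_t|\le C\sup_{U_p}|u_{t/2}|.$$
Choose $K$ with $2^{K-m}>C$. Iterating the last inequality and using $|u_t|=O(t^{K-m})$, we get $u_t=0$ on $U_p$. Thus $u$ vanishes on open subsets of $M$ arbitrarily close to $0$.

By homogeneity, the brackets of length at most $m$ of complex tangential vector fields span $T_0S$. The same holds for $M_t$ when $t$ is small, so $M$ is minimal at $0$. By Tumanov's theorem \cite{tu0} (see also \cite{me-po}), $u$ extends holomorphically to a connected wedge whose edge is a neighborhood of $0$ in $M$. The extension vanishes on an open part of the edge, and therefore identically.
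\end{proof}

\begin{remark}
Theorem \ref{degenerate} applies to every hypersurface of $\C^2$ of type $m\ge3$ and class $\mathcal C^m$, since its model polynomial is not harmonic. It does not cover models which are Levi degenerate at every point, and the order $K$ which it provides is not claimed to be optimal.
\end{remark}

\end{document}
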